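# Holes in unions of translates: symmetric bodies, all dimensions, and a sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Cheong, Dobbins and Goaoc showed that the union of $n$ translates of a convex body in $\mathbb R^3$ can have $\Theta(n^3)$ holes. We show that for every $d\ge3$ the maximum in $\mathbb R^d$ is $\Theta(n^d)$. It is attained by a centrally symmetric $C^{2,1}$ body arbitrarily $C^2$-close to the Euclidean ball. For $d=3$ this solves an open problem stated by Edelsbrunner and Pach. A second symmetric body comes asymptotically within a factor $e^2$ of the upper bound for arbitrary convex sets, in every dimension $d\ge 3$. Conversely, every positively curved $C^3$ body in $\mathbb R^3$ gives only $O(n^2)$ holes.

## 1. Introduction

A *hole* of $U\subset\mathbb R^d$ is a connected component of $\mathbb R^d\setminus U$. For a convex body $K$, let $h(K,n)$ be the maximum number of holes in a union of $n$ translates of $K$.

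### Previous results

- A union of $n$ arbitrary compact convex sets in $\mathbb R^d$ has at most $\binom nd+1$ holes (Kovalev [8]; see [1] for this form).
- In the plane, $h(K,n)=O(n)$ (Kedem, Livne, Pach and Sharir [7]).
- For a fixed polytope in $\mathbb R^3$, $h(K,n)=O(n^2)$ (Aronov and Sharir [3]).
- For $\kappa$-round objects of constant algebraic description complexity, the union has complexity $O(n^{2+\varepsilon})$ in $\mathbb R^3$ and $O(n^{3+\varepsilon})$ in $\mathbb R^4$ (Aronov, Efrat, Koltun and Sharir [2]).
- For the Euclidean ball in $\mathbb R^d$, $h(K,n)=\Theta(n^{\lceil d/2\rceil})$ (Edelsbrunner and Pach [6]).
- A near-quadratic bound was conjectured for all $K\subset\mathbb R^3$. Aronov, Cheong, Dobbins and Goaoc [1] refuted this with a body that has, for every $m$, a family of $3m$ translates with $m^3-m+1$ holes.

The body in [1] is neither smooth nor symmetric: it uses sharp edges on one side and flat facets on the opposite side. Edelsbrunner and Pach [6] call it "an outstanding open problem" whether a centrally symmetric body can give $\Omega(n^3)$ holes. I know of no earlier solution, and of no earlier $\Omega(n^d)$ bound for translates in any dimension $d\ge4$.

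### New results

Write $\|\varphi\|_{C^k}$ for the supremum of the operator norms of the derivatives of $\varphi$ of orders $0,\dots,k$.

**Theorem 1.** Let $d\ge3$ and $0<\delta<1$. There is an even function $\varphi:\mathbb R^d\to\mathbb R$, with $\|\varphi\|_{C^2}\le\delta$ and Lipschitz second derivatives, such that the centrally symmetric convex body $K=\{x:|x|^2+\varphi(x)\le1\}$ satisfies
$$h(K,dm)\ge m^d\qquad\text{for all }m\ge1.$$
In particular, $h(K,n)=\Theta(n^d)$.

Theorem 1 gives an exponentially small fraction, about $d!/d^d$, of the bound $\binom nd+1$. A different body gives a fraction bounded below independently of $d$.

**Theorem 2.** For every $d\ge3$ there is a centrally symmetric convex body $K\subset\mathbb R^d$ with $C^\infty$ boundary such that
$$h(K,n)\ge\bigl(c_d-O_d(1/n)\bigr)\binom nd,\qquad c_d=\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac2d\Bigr)^{d-2}>e^{-2}.$$

With slightly more smoothness than in Theorem 1, the conjecture refuted in [1] becomes true.

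**Theorem 3.** If $K\subset\mathbb R^3$ is a convex body whose boundary is $C^3$ and has positive Gaussian curvature everywhere, then $h(K,n)=O_K(n^2)$.

The exponent in Theorem 3 is optimal by [6]. Theorem 1 shows that $C^3$ cannot be weakened to $C^{2,1}$. Theorem 2 shows that positive curvature cannot be dropped, even for $C^\infty$ bodies. Theorem 1 also shows that the description-complexity hypothesis in [2] cannot be removed.

### Topological tools

The *nerve* $\mathcal N$ of a finite family of sets is the simplicial complex of its subfamilies with a common point. For compact convex sets in $\mathbb R^d$, $d\ge2$, the nerve has the same real Betti numbers $\beta_i$ as the union. These vanish for $i\ge d$, and
$$\text{number of holes}=\beta_{d-1}(\mathcal N)+1. \tag{1}$$
This is the nerve theorem combined with Alexander duality; see [1, §5].

Besides (1), we borrow from [1] the idea of placing a Minkowski sum of two curves on the boundary of the body. We write translates as $K-p=\{x:x+p\in K\}$, and put $[m]=\{1,\dots,m\}$.

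## 2. Perturbing the ball: proof of Theorem 1

Fix a unit vector $\tau_0$. Choose unit vectors $\nu_1,\dots,\nu_d\in\tau_0^\perp$ forming a regular simplex, so that
$$\sum_r\nu_r=0,\qquad \langle\nu_r,\nu_{r'}\rangle=-\frac1{d-1}\quad(r\ne r').$$
Since $d\ge3$, the $2d$ points $\pm\nu_r$ are distinct, and we can choose a unit vector $b_r$ orthogonal to $\nu_r$ and $\tau_0$. Put
$$\eta_r(s)=\nu_r\cos s+b_r\sin s.$$

**Proposition 4.** There is $M=M(d)$ such that for every $m\ge1$ and $\delta>0$ there exist

- an even $C^\infty$ function $\varphi$, supported in the open $\delta$-neighbourhood of $\{\pm\nu_r\}$, with $\|\varphi\|_{C^2}<\delta$ and $\sup\|D^3\varphi\|\le M$;
- points $p_{r,i}$, for $r\in[d]$ and $i\in[m]$, with $|p_{r,i}-\nu_r|<\delta/2$;
- points $x_w$, for $w\in[m]^d$, with $|x_w|<\delta/2$;

such that $F=|\cdot|^2+\varphi$ satisfies, for each $w$:

(i) $F(x_w+p_{r,i})=1$ if $i=w_r$, and $F(x_w+p_{r,i})>1$ otherwise;

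(ii) the $d$ vectors $\nabla F(x_w+p_{r,w_r})$ satisfy a linear relation with all coefficients positive.

The proof has $d$ stages. In stage $k$, each existing point $x_w$ splits into $m$ nearby points along a curve, one for each $p_{k,i}$.

**Proof.** We may assume that $\delta$ is small in terms of $d$. If $\|\varphi\|_{C^2}<\delta$ and $|y_r-\nu_r|<\delta$, then $\nabla F(y_r)=2\nu_r+O(\delta)$. Up to scaling, the only linear relation among the $\nu_r$ is $\sum\nu_r=0$. Hence:

**(G)** Any $d-1$ of the vectors $\nabla F(y_r)$ are independent, with least singular value bounded below in terms of $d$. If all $d$ are orthogonal to one nonzero vector, they satisfy a relation with all coefficients positive.

Fix a smooth cutoff $\zeta$, supported in the unit ball and equal to $1$ near $0$. We modify $F$ finitely many times by adding functions supported in small balls near the points $\nu_r$. Each time we also add the mirror image under $x\mapsto-x$, so $F$ stays even. The balls used in any one step are chosen pairwise disjoint.

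Every modification will be arbitrarily small in $C^2$, and every displacement of a point will be arbitrarily small. So the requirements involving $\delta$ can be maintained throughout. Constants $C$ depend only on $d$.

After stage $k$ we will have a function $F$, points $p_{r,i}$ for $r\le k$, and, for $w\in[m]^k$, distinct points $x_w$ and unit vectors $\tau_w$. They will satisfy:

**(a)** For $r\le k$,
$$F(x_w+p_{r,w_r})=1,\qquad DF(x_w+p_{r,w_r})\tau_w=0,$$
and $F(x_w+p_{r,i})>1$ for $i\ne w_r$.

**(b)** For $r>k$ and all sufficiently small $|s|$,
$$F(x_w+\eta_r(s))=1,\qquad DF(x_w+\eta_r(s))\tau_w=0.$$

**(c)** $\sup\|D^3F\|\le M_k$, where $M_k$ depends only on $d$.

At stage $0$, take $F=|\cdot|^2$, $x_\emptyset=0$ and $\tau_\emptyset=\tau_0$. Now suppose stage $k-1$ is complete, and let $w$ range over $[m]^{k-1}$.

*Step 1: new translation vectors and curves.* Put $p_{k,i}=\eta_k(s_i)$ for distinct numbers $s_1,\dots,s_m$. Take them so small that (b) holds at each $s_i$ for $r=k$ and every $w$, and that all the points $x_w+p_{k,i}$ are distinct.

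For a given $w$, write $p_r=p_{r,w_r}$ if $r<k$ and $p_r=\nu_r$ if $r>k$, and put $y_r=x_w+p_r$. By (a), (b) and (G), the $d-1$ equations
$$F(x+p_r)=1\qquad(r\ne k)$$
define a smooth curve through $x_w$ tangent to $\tau_w$. Parametrize it by arc length as $\gamma_w(t)$, with $\gamma_w(0)=x_w$ and $\gamma_w'(0)=\tau_w$. Differentiating twice gives
$$DF(y_r)\gamma_w''(0)+D^2F(y_r)(\tau_w,\tau_w)=0\qquad(r\ne k). \tag{2}$$
Since $\gamma_w''(0)\perp\tau_w$, (G) gives $|\gamma_w''(0)|\le C$.

*Step 2: putting $\gamma_w+\eta_r$ on the boundary, for $r>k$.* For each $w$ and each $r>k$, set
$$\Sigma(s,t)=\gamma_w(t)+\eta_r(s),\qquad E=F\circ\Sigma-1.$$
Near the origin we have $E(0,t)=0$ by the definition of $\gamma_w$, and $E(s,0)=E_t(s,0)=0$ by (b). So every partial derivative of $E$ of order at most $3$ vanishes at the origin, except possibly
$$E_{stt}(0,0)=D^3F(y_r)(b_r,\tau_w,\tau_w)+D^2F(y_r)(b_r,\gamma_w''(0)).$$
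By (c), this has absolute value at most $C$.

Differentiating (b) in $s$ gives $D^2F(y_r)(b_r,\tau_w)=0$, so the unit vectors $b_r$ and $\tau_w$ are nearly orthogonal. Therefore $\Sigma$ has a smooth local left inverse $\pi$, defined near $y_r$ in $\mathbb R^d$, with $\|D\pi(y_r)\|\le2$.

The function $G=E\circ\pi$ vanishes at $y_r$ together with its first two derivatives, and $\|D^3G\|\le C$ in a sufficiently small ball about $y_r$. Subtract from $F$ the function
$$\zeta\bigl((x-y_r)/\rho\bigr)\,G(x).$$
For small $\rho$, Taylor's theorem and the Leibniz rule bound its $j$th derivative by $C\rho^{3-j}$, for $0\le j\le3$. Thus the change is arbitrarily small in $C^2$. Since the supports for different $(w,r)$ are disjoint, the bound on $D^3F$ grows by at most $C$.

The new $F$ satisfies
$$F(\gamma_w(t)+\eta_r(s))=1\qquad\text{for }r>k\text{ and all small }|s|,|t|. \tag{3}$$
It is unchanged near $\nu_1,\dots,\nu_k$, and (2) still holds.

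*Step 3: separating the points of tangency.* For $i\in[m]$, let
$$f_{w,i}(t)=F(\gamma_w(t)+p_{k,i})-1,\qquad y_k=x_w+p_{k,i}.$$
By the choice of $p_{k,i}$, we have $f_{w,i}(0)=f_{w,i}'(0)=0$. All $d$ vectors $\nabla F(y_r)$ are orthogonal to $\tau_w$, so (G) gives $\sum_r\lambda_r\nabla F(y_r)=0$ with all $\lambda_r>0$. Combining this with (2),
$$\lambda_kf_{w,i}''(0)=\sum_{r=1}^d\lambda_rD^2F(y_r)(\tau_w,\tau_w)>0.$$
Hence $f_{w,i}(t)>0$ for all small $t\ne0$.

Choose a smooth function $\theta$ near $y_k$ with $\theta(\gamma_w(t)+p_{k,i})=t$ for small $|t|$. Fix a small $\rho>0$, and for each $(w,i)$ add to $F$ the function
$$\zeta\bigl((x-y_k)/\rho\bigr)\,\bigl[f_{w,i}(\theta(x)-i\varepsilon)-f_{w,i}(\theta(x))\bigr].$$
With $\rho$ fixed, this tends to zero in $C^3$ as $\varepsilon\to0$. The new $F$ satisfies
$$F(\gamma_w(t)+p_{k,i})=1+f_{w,i}(t-i\varepsilon) \tag{4}$$
on an interval about $t=0$ that does not depend on $\varepsilon$.

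Take $\varepsilon>0$ small and set
$$x_{(w,i)}=\gamma_w(i\varepsilon),\qquad \tau_{(w,i)}=\gamma_w'(i\varepsilon).$$
These points are distinct. For $r<k$, the equalities in (a) follow from the definition of $\gamma_w$, and the strict inequalities persist by continuity. For $r=k$, (a) follows from (4). Property (b) follows from (3), and (c) holds with $M_k=M_{k-1}+C$. This completes stage $k$.

After stage $d$, (a) gives (i), and (a) together with (G) gives (ii). ∎

**Proof of Theorem 1.** We may assume that $\delta$ is small in terms of $d$. Choose rotations $R_m\to I$ such that all the points $\pm R_m\nu_r$ are distinct from one another and from $\pm\nu_1,\dots,\pm\nu_d$. Choose $0<\delta_m\le2^{-m}\delta$ so that the $\delta_m$-balls about the points $\pm R_m\nu_r$, over all $m$ and $r$, are pairwise disjoint.

Let $\varphi_m$ be given by Proposition 4 for $(m,\delta_m)$, rotated by $R_m$, and put $\varphi=\sum_m\varphi_m$. The series converges in $C^2$, and $\|\varphi\|_{C^2}\le\delta$. The supports are disjoint, so every partial sum has an $M$-Lipschitz Hessian. Hence so does $\varphi$. The function $F=|\cdot|^2+\varphi$ is even and strictly convex. Put $K=\{F\le1\}$.

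Fix $m$, and rotate coordinates so that $R_m=I$. Properties (i) and (ii) hold for $F$, because $\varphi=\varphi_m$ on the relevant balls. Consider the $dm$ translates $K-p_{r,i}$, and call $r$ the *colour* of such a translate.

If a point $x\ne x_w$ belonged to all $d$ translates $K-p_{r,w_r}$, strict convexity would give
$$\langle\nabla F(x_w+p_{r,w_r}),\,x-x_w\rangle<0\qquad\text{for every }r,$$
contradicting (ii). So these translates meet exactly in $x_w$. By (i), this point lies in no other translate. Thus all $m^d$ choices of one translate of each colour are maximal faces of the nerve $\mathcal N$.

For each $k$, the point $\nu_k/(d-1)$ lies in every translate of colour $r\ne k$, because
$$F\Bigl(\frac{\nu_k}{d-1}+p_{r,i}\Bigr)=1-\frac1{(d-1)^2}+O(\delta)<1.$$
So the faces that miss some colour form a union $\mathcal N_0$ of $d$ simplices. Any $d-1$ of these simplices intersect, and all $d$ do not. By the nerve theorem, $\mathcal N_0\simeq S^{d-2}$.

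The complex $\mathcal N$ is obtained from $\mathcal N_0$ by attaching $m^d$ cells of dimension $d-1$. Hence $\beta_{d-1}(\mathcal N)\ge m^d-1$, and (1) finishes the proof. ∎

**Remark (other Betti numbers).** For $2\le j\le d-1$, take the function $F$ constructed in $\mathbb R^{j+1}$ and the body $\{(x,z):F(x)+|z|^2\le1\}\subset\mathbb R^d$. With the same translation vectors, the nerve is unchanged. So $(j+1)m$ translates of a symmetric, nearly Euclidean body have $\beta_j\ge m^{j+1}-1$. This matches the order of the trivial bound $\binom n{j+1}$.

## 3. A constant fraction of the upper bound: proof of Theorem 2

Put $q=d-2$, and write points as $(u,t)\in\mathbb R^2\times\mathbb R^q$. In this section $\nu_1,\nu_2,\nu_3\in\mathbb R^2$ are unit vectors with sum zero. For $n\ge3d$, put
$$b=\lfloor n/d\rfloor,\qquad a=n-2b,\qquad N=(b-1)^2\binom{a-1}{q}.$$
Then $N=(c_d+O_d(1/n))\binom nd$. Expanding the logarithm gives
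$$2+\log c_d=\sum_{k\ge1}\frac1{kd^k}\Bigl(\frac{2^{k+1}}{k+1}-1\Bigr)>0,$$
so $c_d>e^{-2}$.

We first build $n$ convex sets with $N$ bounded holes, and then imitate them by translates.

### 3.1 A model family

Let $z$ be the first coordinate of $t$, and $e_1$ the first basis vector of $\mathbb R^q$. For $j,k\in[b]$, put $T_{jk}=5bk+j$ and
$$
\begin{aligned}
\ell^A_{jk}(t)&=z^2-(z-T_{jk})^2,\\
\ell^B_{jk}(t)&=z^2+(z-T_{jk})^2-2(z-5bk)^2,\\
\ell^C_k(t)&=2(z-5bk)^2-2z^2.
\end{aligned}
$$
These three functions are affine and sum to zero. At $z=T_{jk}$ we have
$$\ell^A_{jk}>\ell^A_{j'k'}\quad\text{for }(j',k')\ne(j,k),\qquad \ell^B_{jk}>\ell^B_{jk'}\quad\text{for }k'\ne k. \tag{5}$$
The first inequality is clear. In the second, the difference is $\Delta(\Delta+4j)$ with $\Delta=5b(k-k')$, which is positive because $|\Delta|>4j$. Choose $0<\rho<1/2$ such that (5) holds whenever $|z-T_{jk}|\le\rho$.

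Choose affine functions $g_1,\dots,g_a$ on $\mathbb R^q$ in general position. That is, for each $q$-element set $S\subset[a]$, the functions $g_i$ with $i\in S$ have a unique common zero $v_S$, and these zeros are distinct. After a dilation, all $|v_S|<\rho$.

For a small $\varepsilon>0$, define the convex sets
$$
\begin{aligned}
A_i&=\Bigl\{2\langle\nu_1,u\rangle+\max_{j,k}\bigl(\ell^A_{jk}(t)+\varepsilon|g_i(t-T_{jk}e_1)|\bigr)\le0\Bigr\},&&i\in[a],\\
B_j&=\Bigl\{2\langle\nu_2,u\rangle+\max_k\ell^B_{jk}(t)\le0\Bigr\},&&j\in[b],\\
C_k&=\bigl\{2\langle\nu_3,u\rangle+\ell^C_k(t)\le0\bigr\},&&k\in[b].
\end{aligned}
$$

**Lemma 5.** For each $q$-element set $S\subset[a]$ and all $j,k\in[b]$, the family $\{A_i:i\in S\}\cup\{B_j,C_k\}$ is a maximal face of the nerve.

**Proof.** Let $t^*=T_{jk}e_1+v_S$. By (5), for small $\varepsilon$ the maximum defining $A_i$ equals $\ell^A_{jk}(t^*)$ at $t^*$, for each $i\in S$. Likewise the maximum defining $B_j$ equals $\ell^B_{jk}(t^*)$. Since $\ell^A_{jk}+\ell^B_{jk}+\ell^C_k=0$, some $u$ turns all $d$ inequalities into equalities. So the family is a face.

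Adding the inequalities for $A_i$, $B_j$ and $C_k$ shows that $g_i(t-T_{jk}e_1)=0$ on $A_i\cap B_j\cap C_k$. Hence every common point of our $d$ sets has $t=t^*$. Different triples $(S,j,k)$ have different values of $t^*$. A larger face would contain two of these $d$-element families, which is impossible. ∎

The faces in Lemma 5 generate the join of the $(q-1)$-skeleton of a simplex on $a$ vertices with two sets of $b$ isolated vertices. This join has dimension $d-1$, and its top homology has rank $\binom{a-1}q(b-1)^2=N$. A maximal face occurs in the boundary of no simplex, so this homology injects into that of the nerve.

Intersect all $n$ sets with a closed ball $Z$ large enough that these faces survive. By (1), the resulting union has at least $N$ bounded holes. Their closures lie in $Z$. After rescaling $t$, we may assume $Z\subset\{|t|\le1\}$.

Write the $n$ defining functions as
$$L_l(u,t)=2\langle\nu_{r(l)},u\rangle+f_l(t),\qquad l\in[n],$$
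with $f_l$ convex. The function $\min_lL_l$ is positive on each of the $N$ holes and vanishes on its boundary. Choose $\mu>0$ such that it exceeds $2\mu$ somewhere in each of them. We obtain the following stability property.

**(S)** Suppose $G_1,\dots,G_n$ are continuous and $|G_l-(L_l-\mu)|<\mu$ on $Z$. Then any $n$ closed sets that agree on $Z$ with the sets $\{G_l\le0\}$ have at least $N$ bounded holes in their union.

Indeed, the new sets cover the boundary of each old hole and leave a point inside it uncovered.

### 3.2 One smooth symmetric body for all $n$

We treat $n=3d,3d+1,\dots$ in turn, suppressing $n$ from most of the notation.

Approximate each $f_l-\mu$ by a $C^\infty$ function $\tilde f_l$ with positive definite Hessian: mollify, and add a small multiple of $|t|^2$. Approximate the vectors $\nu_{r(l)}$ by distinct unit vectors $\omega_l\ne\nu_{r(l)}$. Do both so closely that the functions
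$$G_l=2\langle\omega_l,u\rangle+\tilde f_l(t)+\lambda|u|^2 \tag{6}$$
satisfy the hypothesis of (S) for all small $\lambda\ge0$.

Choose small closed discs $D_l\subset\mathbb R^2$ centred at $\omega_l$. We require that the discs $\pm D_l$ be pairwise disjoint, avoid $\pm\nu_1,\pm\nu_2,\pm\nu_3$, and avoid all discs used for smaller $n$. This is possible because the earlier discs miss a neighbourhood of the points $\pm\nu_r$, and the $\omega_l$ may be taken in that neighbourhood.

Let $\zeta_l$ be smooth, supported in $D_l$, and equal to $1$ near $\omega_l$. Define the even function
$$\psi_n(u,t)=\sum_{l=1}^n\Bigl(\zeta_l(u)^2\tilde f_l(t)+\zeta_l(-u)^2\tilde f_l(-t)\Bigr).$$

Let $Q=\{|u|\le2,\ |t|\le2\}$. On $Q$, the second derivative of a summand $\zeta(u)^2f(t)$ in a direction $(v,w)$ is at least
$$-C|v|^2-C|\zeta|\,|v|\,|w|+c\,\zeta^2|w|^2\ \ge\ -C'|v|^2,$$
with positive constants that may depend on the summand. So we can choose $\lambda_n>0$ small enough that:

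- $2^{-n}|u|^2+\lambda_n\psi_n$ is convex on $Q$;
- $\|\lambda_n\psi_n\|_{C^n(Q)}\le2^{-n}$;
- the functions (6), with $\lambda=\lambda_n$, satisfy the hypothesis of (S);
- $\zeta_l(\omega_l+\lambda_nu)=1$ for all $l$ and all $(u,t)\in Z$.

Fix a smooth, even, convex function $\Theta(t)\ge0$ that vanishes for $|t|\le1$ and equals $4$ for $|t|=2$. Put
$$F(u,t)=|u|^2+\Theta(t)+\sum_{n\ge3d}\lambda_n\psi_n(u,t),\qquad K=\{(u,t)\in Q:F(u,t)\le1\}.$$
The function $F$ is even, convex and $C^\infty$ on $Q$. Also $F(0)<1$, and $F>1$ on $\partial Q$. So $K$ is a centrally symmetric convex body with $C^\infty$ boundary.

For each $n$ and each $(u,t)\in Z$,
$$F(\omega_l+\lambda_nu,t)-1=\lambda_nG_l(u,t).$$
Thus, after the linear map $(u,t)\mapsto(u/\lambda_n,t)$, the translates $K-(\omega_l,0)$ agree on $Z$ with the sets $\{G_l\le0\}$. By (S), their union has at least $N$ holes. ∎

## 4. The quadratic bound: proof of Theorem 3

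Assume $0\in\operatorname{int}K$, and let $F$ be the square of the gauge function of $K$. Away from $0$, the function $F$ is $C^3$ and has positive definite Hessian.

We use two classical facts.

**(DS)** A sequence on $N$ symbols, with no two adjacent terms equal and no subsequence $Y,Y',Y,Y'$ with $Y\ne Y'$, has length at most $2N-1$ [5].

**(PD)** If the boundaries of $N$ closed Jordan regions in the plane pairwise meet in at most two points, all of them crossings, then at most $6N$ of these points lie on the boundary of the union [7].

### 4.1 Reduction to a local count

Enlarging all translates by a factor close to $1$ preserves the nerve and makes it stable under small translations. After rescaling and perturbing, we may therefore assume *general position*: at every point, the normals of the boundaries passing through it are linearly independent. To obtain this, apply Sard's theorem to the maps
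$$(\partial K)^k\to(\mathbb R^3)^{k-1},\qquad (y_i)\mapsto(y_i-y_1)_{i\ge2},\qquad k=2,3,4.$$
The differential is onto exactly when the $k$ normals are independent.

We group faces of the nerve by their lowest points, in the spirit of Wegner [9] and Bauer and Edelsbrunner [4]. Fix a vertical direction. For a nonempty face $\sigma$, let $v(\sigma)$ be the lowest point of $\bigcap\sigma$. It is unique by strict convexity. Call $\sigma$ *critical* if no other face has the same lowest point.

Fix $v=v(\sigma)$, and let $S$ be the set of translates containing $v$. By the Karush–Kuhn–Tucker conditions, a subset of $S$ has lowest point $v$ exactly when the downward direction is a nonnegative combination of the outer normals of its members that have $v$ on their boundary. By general position this combination is unique. Let $S_0$ be its support, so $1\le|S_0|\le3$.

The faces with lowest point $v$ are therefore the sets between $S_0$ and $S$. Their contributions to the Euler characteristic cancel unless $S_0=S$. If $k_j$ is the number of critical faces with $j$ members, then
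$$\chi(\mathcal N)=k_1-k_2+k_3. \tag{7}$$
Moreover, for a critical triple $\sigma$, **the point $v(\sigma)$ lies on the three boundaries and in no other translate.**

Since $\chi=\beta_0-\beta_1+\beta_2$ and $\beta_1\le\binom n2$, equations (1) and (7) bound the number of holes by $n+\binom n2+k_3$. We bound $k_3$ using the following local statement.

**Proposition 6.** For every $(y_1,y_2,y_3)\in K^3$ there is $\rho>0$ with the following property. In any family in general position, let $P_r$ consist of the members $K-p$ with $|p-y_r|<\rho$, and let $N=|P_1\cup P_2\cup P_3|$. Then there are at most $6N^2$ critical triples $\{X_1,X_2,X_3\}$ with $X_r\in P_r$.

**Proof of Theorem 3 from Proposition 6.** By compactness of $K^3$ and the Lebesgue number lemma, one radius $\rho_0$ works for all triples in $K^3$. Here we use that a critical triple remains critical in every subfamily containing it.

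Partition space into congruent cubes of diameter less than $\rho_0$, and let $n_Q$ count the vectors $p$ in the cube $Q$. Suppose that $p_r\in Q_r$ for $r=1,2,3$, and that the three translates $K-p_r$ intersect. Translating the whole family puts all three $p_r$ in $K$. So this triple of cubes accounts for at most $6(n_{Q_1}+n_{Q_2}+n_{Q_3})^2$ critical triples.

Each cube belongs to $O_K(1)$ such triples of cubes. Hence $k_3=O_K(\sum_Qn_Q^2)=O_K(n^2)$. ∎

We now prove Proposition 6. If the three bodies $K-y_r$ have a common interior point, then for small $\rho$ all members of $P_1\cup P_2\cup P_3$ have a common point. Their nerve is a simplex, so (7) gives at most $1+\binom N2$ critical triples.

Otherwise, strict convexity gives $\bigcap_r(K-y_r)=\{0\}$. All the intersections $X_1\cap X_2\cap X_3$ then lie in an arbitrarily small neighbourhood of $0$ once $\rho$ is small. If some $y_r$ is interior to $K$, these intersections miss $\partial X_r$, and there are no critical triples to count.

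So assume that all $y_r\in\partial K$. Put $g_r=\nabla F(y_r)$ and $H_r=D^2F(y_r)$. No direction points into all three bodies at $0$, so
$$0\in\operatorname{conv}\{g_1,g_2,g_3\}. \tag{8}$$

### 4.2 Boundaries that meet at most twice

For $i,j,k\in[3]$, call the type $ijk$ *tame* if there is $\varepsilon>0$ with the following property. Whenever $p,p',p''$ are distinct and within $\varepsilon$ of $y_i,y_j,y_k$ respectively, the boundaries of $K-p$, $K-p'$ and $K-p''$ have at most two common points within $\varepsilon$ of $0$.

**Lemma 7.**

1. If $g_1,g_2,g_3$ are not all parallel, then $123$ is tame.
2. If $g_i$ and $g_j$ point in opposite directions, then $iij$ is tame.
3. If $\{i,j,k\}=[3]$ and $g_i$ is parallel to neither $g_j$ nor $g_k$, then at least one of $iij$ and $iik$ is tame.

**Proof.** We start with an observation. Suppose a sequence of triples of functions converges in $C^2$ near $0$ to $(f_1,f_2,f_3)$. Suppose that each triple has three distinct common zeros, all tending to $0$, and that two of the gradients $\nabla f_l(0)$ are independent. Then there are a unit vector $\tau$ and a vector $\kappa\perp\tau$ with
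$$Df_l(0)\tau=0,\qquad Df_l(0)\kappa+D^2f_l(0)(\tau,\tau)=0\qquad(l=1,2,3). \tag{9}$$
Indeed, let $\tau$ be orthogonal to the two independent gradients. The corresponding pairs of functions define curves, which we parametrize by $t=\langle x,\tau\rangle$. These converge in $C^2$ to a curve $t\tau+t^2\kappa/2+o(t^2)$. Applying Rolle's theorem twice to the third function along these curves gives (9).

For $f(x)=F(x+y_r)-1$, equations (9) read
$$\langle g_r,\tau\rangle=0,\qquad \langle g_r,\kappa\rangle=-H_r(\tau,\tau)<0. \tag{10}$$
By (8), no pair $(\tau,\kappa)$ satisfies (10) for all three indices $r$. This proves part 1.

Now suppose $iij$ is not tame. Take a sequence of counterexamples with $p,p'\to y_i$ and $p''\to y_j$, such that $(p'-p)/|p'-p|$ converges to a unit vector $\xi$. Replace the second defining function by
$$\frac{F(x+p')-F(x+p)}{|p'-p|}.$$
Because $F$ is $C^3$, this converges in $C^2$ to $DF(x+y_i)\xi$. The limit vanishes at $0$, so $\langle g_i,\xi\rangle=0$. Its gradient at $0$ is $H_i\xi$, which is independent of $g_i$ because $\langle H_i\xi,\xi\rangle>0$.

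The observation therefore gives $(\tau,\kappa)$ satisfying (10) for $r=i,j$, together with
$$\langle g_i,\xi\rangle=0,\qquad \langle H_i\xi,\tau\rangle=0,\qquad \langle H_i\xi,\kappa\rangle=-D^3F(y_i)(\xi,\tau,\tau). \tag{11}$$
If $g_i$ and $g_j$ are opposite, (10) cannot hold for both. This proves part 2.

For part 3, suppose $iik$ is not tame either, and let $(\xi',\tau',\kappa')$ be the corresponding data. By (8), the three gradients span a plane. Both $\tau$ and $\tau'$ are normal to it, so we may take $\tau'=\tau$.

Both $\xi$ and $\xi'$ are orthogonal to $g_i$ and to $H_i\tau$. These two vectors are independent, since $\langle g_i,\tau\rangle=0<\langle H_i\tau,\tau\rangle$. Hence $\xi'=\pm\xi$.

By (10) and (11), the difference $\kappa-\kappa'$ is orthogonal to $g_i$ and $H_i\xi$. It is also orthogonal to $\tau$. These three vectors form a basis, so $\kappa=\kappa'$. Then (10) holds for all three indices, a contradiction. ∎

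### 4.3 Counting the critical triples

Choose a unit vector $\tau$ orthogonal to $g_1,g_2,g_3$, and call $t=\langle x,\tau\rangle$ the *time* of a point $x$. For $X\in P_i$, the boundary of $X$ near $0$ is a graph over the plane $g_i^\perp$. Use orthonormal coordinates $(s,t)$ on that plane. The part of the graph over the square $|s|,|t|\le\eta$ is the *patch* of $X$. The *trace* of another translate is its intersection with the patch.

Choose $\eta$ small, and then $\rho$ much smaller. The conclusions of Lemma 7 then apply throughout the patches, and all points $v(\sigma)$ under consideration lie in their interiors. In the coordinates $(s,t)$, the traces of members $Y\in P_j$ have the following forms.

- **If $g_j$ is not parallel to $g_i$,** the trace is the region on one side of a graph $s=\phi_Y(t)$, where $\phi_Y:[-\eta,\eta]\to(-\eta,\eta)$. The side is the same for all $Y\in P_j$. This follows from the implicit function theorem: at the origin, the limiting defining function has nonzero $s$-derivative and zero $t$-derivative.
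- **If $g_j$ is opposite to $g_i$,** the trace is empty or a closed convex disc in the interior of the square. Indeed, $X\cap Y$ lies close to $0$, where $X$ lies below a concave graph and $Y$ lies above a convex graph. So the trace has the same projection as $X\cap Y$. General position excludes tangency.

By (8), after relabelling, one of three cases holds.

**Case I: no two gradients are parallel.** By Lemma 7(3), for each $j$ we can choose $\pi(j)\ne j$ such that the type $jj\pi(j)$ is tame.

Fix $j$ and $X\in P_{\pi(j)}$. List the critical triples $\sigma=\{X_1,X_2,X_3\}$ containing $X$ in order of the time of $v(\sigma)$, and record the member $X_j$ of each. At that time, the graph of $X_j$ is strictly outermost among the graphs from $P_j$, since $v(\sigma)$ lies in no other member of $P_j$.

It follows that equal times give equal records. Also, a subsequence $Y,Y',Y,Y'$ would force two graphs to cross three times, contrary to tameness. By (DS), the list splits into at most $2N-1$ maximal *runs* of equal records. The time intervals spanned by these runs are pairwise disjoint. Over all $j$ and $X$ there are at most $6N^2$ runs.

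Each critical triple belongs to three runs, one for each $j$. Charge it to one that starts last, say at time $t^*$. Then $t^*$ lies in the intervals of all three runs.

The charged run determines $t^*$ and two members of the triple, $X_j$ and $X_{\pi(j)}$. Let $k$ be the remaining index. Since $\pi(k)\ne k$, the member $X_{\pi(k)}$ is one of the two already known. In its list for the index $k$, only one run has an interval containing $t^*$, and that run determines $X_k$. So each run is charged at most once, and there are at most $6N^2$ critical triples.

**Case II: $g_1$ and $g_3$ are opposite, and $g_2$ is not parallel to them.** By Lemma 7(3), after possibly exchanging $1$ and $3$, the type $221$ is tame. The types $331$ and $123$ are tame by parts 2 and 1.

Fix $X\in P_1$. On its patch, the boundary curves of any two traces from $P_2\cup P_3$ meet at most twice. They cross at each meeting point, by general position.

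We complete the traces from $P_2$ to Jordan regions. Shrink the time interval slightly, still writing it as $[-\eta,\eta]$, so that no two graphs meet at its endpoints. Extend each $\phi_Y$ to the circle $\mathbb R/4\eta\mathbb Z$ by linear interpolation on $[\eta,3\eta]$. Two graphs acquire at most one new crossing, and only if they previously crossed exactly once.

Now cap the cylinder $(\mathbb R/4\eta\mathbb Z)\times\{s\text{-interval}\}$ with a disc on the side covered by these traces, and add that disc to each extended trace. Together with the nonempty traces from $P_3$, we obtain planar Jordan regions satisfying the hypothesis of (PD).

Distinct critical triples containing $X$ give distinct crossing points on the boundary of their union. So there are at most $6N$ such triples for each $X$, and at most $6N^2$ in all.

**Case III: $g_1$ and $g_2$ have the same direction, opposite to $g_3$.** Strict convexity gives $y_1=y_2$, so $P_1=P_2$. The type $113$ is tame by Lemma 7(2). For each $X\in P_3$, apply (PD) directly to the convex discs traced by $P_1$ on the patch of $X$. Again there are at most $6N^2$ critical triples.

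This proves Proposition 6, and with it Theorem 3. ∎
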